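\documentclass{amsart}

\usepackage{amsfonts,amssymb,amsmath,amsthm}

\newtheorem{Definition}{Definition}
\newtheorem{Lemma}{Lemma}
\newtheorem{Remark}{Remark}
\newtheorem{Theorem}{Theorem}
\newtheorem{Proposition}{Proposition}
\newtheorem{Corollary}{Corollary}
\newtheorem{Example}{Example}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cH}{\mathcal H}
\newcommand{\cF}{\mathcal F}
\newcommand{\cM}{\mathcal M}
\newcommand{\cV}{\mathcal V}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cK}{\mathcal K}
\newcommand{\dbar}{\bar\partial}
\newcommand{\Area}{\operatorname{Area}}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\grad}{\operatorname{grad}}
\newcommand{\arcsinh}{\operatorname{arcsinh}}
\newcommand{\HS}{\mathrm{HS}}

\title[Convergence of Closed String Field Theory]
{The Convergence of the Closed String Field Theory Action}
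\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The action of closed bosonic string field theory is a formal power series, with
one interaction for each genus $g$ and each number $n$ of strings. In 1994,
Belopolsky and Zwiebach left open whether it converges, even for a constant
tachyon in genus zero. We prove that, for the hyperbolic vertices and any compact
unitary background, the interactions have norm at most $C^{2g-2+n}(2g+n)!$ on a
Hilbert space of string fields. Hence the action converges in each genus, on a
ball which does not depend on the genus, and the tree expansion of the classical
solutions converges as well. A comparison with the polyhedral vertices shows that
the tachyon potential of Belopolsky and Zwiebach has a positive radius of
convergence.
\end{abstract}

\maketitle

\section*{Introduction}

Let $\cH$ be the space of level-matched states of a conformal field theory of
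central charge $26$ coupled to the $bc$ ghosts. In \cite{Zw}, Zwiebach attached to
it the action of closed bosonic string field theory,
$$
S(\Psi)=\frac12\langle\Psi,c_0^-Q\Psi\rangle+\sum_{g\geq0}\hbar^gS_g(\Psi),
\qquad
S_g(\Psi)=\sum_{\substack{n\geq0\\ 2g-2+n>0}}\frac1{n!}
\{\underbrace{\Psi,\dots,\Psi}_{n}\}_g .
$$
Here $Q$ is the BRST operator and the coupling constant is set to one. The
interaction $\{\cdots\}_g$ is the integral of a correlator over a compact family of
Riemann surfaces with local coordinates, called a string vertex. The two standard
explicit choices are the polyhedral vertices in genus zero, and the hyperbolic
vertices of Costello and Zwiebach \cite{CZ}, which exist in every genus and depend
on a length $L$.

The series $S_g$ are defined only formally. To evaluate the action on a string
field, or to say that a string field solves the field equation, one has to sum
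them. Belopolsky and Zwiebach \cite{BZ} examined the simplest case, the
restriction of the classical polyhedral action to a constant tachyon. This is the
tachyon potential
\begin{equation}\label{potential}
V(t)=-t^2-\sum_{n\geq3}\mathbf v_n\frac{t^n}{n!}.
\end{equation}
They found that the size of the integrand in the middle of the vertex suggests
convergence, while its size at some corners suggests a zero radius of convergence,
and they left the question undecided \cite[Section 5]{BZ}. Since then, the
interactions of low order have been computed numerically \cite{YZ,Moe}, the radius
of convergence has been studied in a scalar field model \cite{EF}, and the higher
interactions have been reorganized by means of recursion relations or auxiliary
fields \cite{FV,Kim,Erb}. We know of no earlier estimate, uniform in $n$, which
gives convergence. As for the dependence on the genus, Gross and Periwal \cite{GP}
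found factorial growth for the cut-off vacuum amplitude, and Shenker \cite{Sh}
predicted the rate $(2g)!$.

The following Theorem answers the question of Belopolsky and Zwiebach. For the
hyperbolic vertices it treats all states and all genera at once. The norm on $\cH$
is the unitary norm on matter states, combined with the norm in which the ghost
monomials are orthonormal.

\begin{Theorem}
Fix a compact unitary background and a length $L>0$. There is a constant $C$ such
that the hyperbolic interactions satisfy
$$
\big|\{\Psi_1,\dots,\Psi_n\}_g\big|\leq C^{2g-2+n}\,(2g+n)!\,
\|\Psi_1\|\cdots\|\Psi_n\|
$$
whenever $2g-2+n>0$. In particular, all the series $S_g$ converge absolutely on the
ball $\|\Psi\|<1/C$.

Furthermore, the tree expansion of the classical field equation in Siegel gauge
converges, and the small solutions in this gauge form a finite dimensional analytic
set. Finally, the tachyon potential \eqref{potential} of the polyhedral vertices
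has a positive radius of convergence.
\end{Theorem}

The three assertions are Propositions \ref{Convergence}, \ref{Solutions} and
\ref{Comparison}. Proposition \ref{Sharp} shows that, for small $L$, the factor
$n!$ in genus zero cannot be lowered.

The integrand of an interaction has a matter factor and a ghost factor. We bound
both exponentially in $2g-2+n$, relative to the Weil--Petersson volume form, so
that the only factorial comes from the known volume of moduli space. The matter
theory is not explicit, and we control it by applying reflection positivity twice.
The idea of iterating reflections comes from the chessboard estimates of
statistical mechanics \cite{FILS}; here it is applied to surfaces without any
symmetry. The ghosts are not unitary, and we estimate their determinants directly.

The constant $C$ is not explicit. In genus zero, the Theorem includes the
zero-momentum string fields of flat space (Example \ref{ex:flat}). We make no claim
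about continuous momenta or superstrings, and for the polyhedral vertices we treat
only the tachyon potential.

\subsection*{Organization of the article}
Section \ref{Review} collects the facts we need on conformal field theories and
hyperbolic surfaces. Section \ref{Forms} defines the norm and the interactions, and
gives examples. The main estimate and its consequence for classical solutions are
proved in Section \ref{Main}. Section \ref{Polyhedra} passes from the hyperbolic
vertices to the polyhedral ones.

\section{Backgrounds and hyperbolic vertices}\label{Review}

The material of this section is standard, and proofs may be found in the references
given. Surfaces are compact and oriented. Tensor products of Hilbert spaces are
completed. We write
$$N=2g-2+n>0,\qquad d=3g-3+n,$$
so that $g$, $n$ and $2d$ are at most $3N$. The letter $C$ denotes constants which
may change from line to line. Unless stated otherwise, they depend only on the
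background and on $L$.

\subsection*{Backgrounds}
A metric on a surface is \textbf{admissible} if it is a flat product near each
boundary circle. Boundary circles are parametrized with constant speed.

A \textbf{compact unitary background} is a unitary conformal field theory with
discrete spectrum and central charges $(26,26)$, in the sense of Segal \cite{Se};
see \cite{Ga} for the formulation with metrics. It has a Hilbert space $\cH_m$ with
a complex conjugation and a unit vacuum vector. This space carries a unitary
representation of two commuting Virasoro algebras, in which $L_0+\bar L_0$ is
non-negative and has compact resolvent. The conjugation turns the inner product
into a bilinear form, by which we identify $\cH_m$ with its dual. A surface
$\Sigma$ with $n$ boundary circles and an admissible metric $h$ has an amplitude
$Z(\Sigma,h)\in\cH_m^{\otimes n}$. The amplitude of a rotationally symmetric disc
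is a non-zero multiple of the vacuum. Our estimates use the following axioms.

\begin{enumerate}
\item[(Z1)] Amplitudes are invariant under orientation preserving isometries.
Disjoint unions correspond to tensor products, and gluing corresponds to
contraction.
\item[(Z2)] The mirror image of a surface has the conjugate amplitude.
\item[(Z3)] On a closed surface, $Z$ is a continuous function of the metric in the
$C^\infty$ topology.
\item[(Z4)] If $\sigma$ is locally constant near the boundary and $K$ is the Gauss
curvature of $h$, then
$$
Z(\Sigma,e^{2\sigma}h)=
\exp\Big(\frac{26}{24\pi}\int_\Sigma\big(|d\sigma|^2+2K\sigma\big)\,dA\Big)
Z(\Sigma,h).
$$
\end{enumerate}
We denote by $D\Sigma$ the double of $\Sigma$ along its boundary. If $\Sigma$ is
closed, this is the disjoint union of $\Sigma$ and its mirror image. By (Z1) and
(Z2),
\begin{equation}\label{double}
\|Z(\Sigma,h)\|^2=Z(D\Sigma,h).
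\end{equation}

\subsection*{Hyperbolic vertices}
Let $\cM_{g,n}(L)$ be the moduli space of hyperbolic surfaces of genus $g$ with $n$
labeled geodesic boundary circles of length $L$. Its real dimension is $2d$. The
\textbf{hyperbolic vertex} $\cV_{g,n}(L)$ consists of those surfaces whose simple
closed geodesics all have length at least $L$.

Given $\Sigma\in\cM_{g,n}(L)$, glue a disc $|w_i|\leq1$ to the $i$-th boundary
circle, with $\arg w_i$ proportional to arc length. This gives a closed Riemann
surface $\hat\Sigma$ with $n$ marked points, and local coordinates $w_i$ defined up
to phases. The map $\Sigma\mapsto\hat\Sigma$ is a homeomorphism onto the moduli
space $\cM_{g,n}$ \cite{Mo}. It is shown in \cite{CZ} that the vertices satisfy the
geometric master equation when $L\leq2\arcsinh1$, and that the genus zero vertices
satisfy its classical part for every $L$.

By the collar theorem \cite[Chapter 4]{Bu}, a simple closed geodesic of length
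$\ell$ has an embedded collar of width $\arcsinh(1/\sinh(\ell/2))$ on each side,
and disjoint geodesics have disjoint collars. The modulus of a collar, that is, its
conformal height divided by its circumference, is
\begin{equation}\label{collar}
\frac2\ell\arctan\frac1{\sinh(\ell/2)}>\frac\pi\ell-1 .
\end{equation}

\subsection*{Weil--Petersson geometry}
The tangent space to Teichm\"uller space at a closed hyperbolic surface is the space
of harmonic Beltrami differentials. The Weil--Petersson metric is a universal
multiple of the $L^2$ metric. By Wolpert's formula \cite{Wo}, we may normalize it so
that its K\"ahler form is
$$\omega=\sum_j d\ell_j\wedge d\vartheta_j$$
in the length and twist coordinates of any pants decomposition. In particular, the
twist along a simple closed geodesic of length $\ell$ is the vector
$\pm i\grad\ell$.

The same formula defines a symplectic form on $\cM_{g,n}(L)$. Let $V_{g,n}(L)$ be
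the symplectic volume, and let $V_{g,n}=V_{g,n}(0)$. We have
$V_{g,n}(L)\leq e^{nL/2}V_{g,n}$, and the ratio
$V_{g,n+1}/\big((2g-2+n)V_{g,n}\big)$ lies between two positive universal constants
\cite{Mi,MZ}. We also have $V_{g,1}\leq C^g(2g)!$ \cite{Gr}. Together these give
\begin{equation}\label{volume}
V_{g,n}(L)\leq C^N(2g+n)!\,.
\end{equation}

\section{String fields and interactions}\label{Forms}

We now recall the interactions of \cite{Zw}. For the ghosts we use the expression of
the correlators by Green operators and determinants, for which we refer to
\cite{DP}. Signs play no role in our estimates. Neither do the conventional
normalization factors, which have the form $a_0a_1^ga_2^n$ and are absorbed in
$C^N$.

Write the ghost fields as $c(w)=\sum c_mw^{1-m}$ and $b(w)=\sum b_mw^{-2-m}$. Their
Fock space is freely generated from the vacuum by the anticommuting operators
$c_{1-k}$ and $b_{-2-k}$ with $k\geq0$. Let $\cF$ be its completion for the inner
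product in which the ordered monomials are orthonormal. All the operators $b_m$ and
$c_m$ have norm one on $\cF$. Let $\bar\cF$ be the antiholomorphic copy. From now
on, $L_0$ and $\bar L_0$ include the ghosts, and we put
$$
H=L_0+\bar L_0,\qquad b_0^\pm=b_0\pm\bar b_0,\qquad c_0^-=\tfrac12(c_0-\bar c_0).
$$

\begin{Definition}[String fields]
The Hilbert space $\cH$ of string fields is the closed subspace of
$\cH_m\otimes\cF\otimes\bar\cF$ on which $b_0^-$ and $L_0-\bar L_0$ vanish. A string
field has \textbf{finite energy} if it is a finite sum of eigenvectors of $H$.
\end{Definition}

Let $\Sigma\in\cM_{g,n}(L)$. Choose a smooth conformal metric $h$ on $\hat\Sigma$
which is rotationally symmetric on the discs and is a flat product near the circles
$|w_i|=1$. Suppose that the amplitude of the $i$-th disc is $\gamma_i$ times the
vacuum. The \textbf{matter correlator} is the linear form
$\gamma_1\cdots\gamma_nZ(\Sigma,h)$ on $\cH_m^{\otimes n}$.

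Next, consider the operator $\dbar$ from vector fields to Beltrami differentials on
$\hat\Sigma$, and put $\square=\dbar^*\dbar$. Let $G$ be the Green operator of
$\dbar$. It vanishes on $\ker\dbar^*$ and takes its values in $(\ker\dbar)^\perp$.
Let $m_1,\dots,m_r$ and $\mu_1,\dots,\mu_s$ be orthonormal bases of $\ker\dbar$ and
$\ker\dbar^*$. By Riemann--Roch, $r\leq3$ and $s\leq3g$.

The field $c$ is tested against linear functionals $\tau$ on vector fields. The
field $b$ is tested against Beltrami differentials, by
$b(\nu)=\frac1\pi\int b\,\nu\,dx\,dy$. The chiral correlator of
$c(\tau_1),\dots,c(\tau_p)$ and $b(\nu_1),\dots,b(\nu_q)$ is given by Wick's formula
\begin{equation}\label{wick}
W=\pm\det
\begin{pmatrix}
\tau_x(G\nu_y)&\tau_x(m_a)\\
(\nu_y,\mu_{a'})&0
\end{pmatrix}
\end{equation}
if $p+s=q+r$, and it is zero otherwise. Here $(\,,)$ is the $L^2$ product, linear in
the first variable. The \textbf{ghost correlator} is
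\begin{equation}\label{ghost}
\pm{\det}'\square\cdot W\cdot\overline{W'},
\end{equation}
where $\det'$ is the zeta regularized product of the non-zero eigenvalues, and $W$,
$W'$ are formed from the holomorphic and the antiholomorphic insertions.

The creation operators are the Taylor coefficients of $c$ and $b$. Take $R>1$ such
that the $w_i$ extend to disjoint discs $|w_i|\leq R$. Take a smooth radial cut-off
function $\chi$, equal to $1$ for $|w|\leq\sqrt R$ and supported in $|w|<R$. At the
$i$-th point, the operators $c_{1-k}$ and $b_{-2-k}$ are then inserted by
\begin{equation}\label{modes}
\tau_{i,k}(u\,\partial_{w_i})=\frac1{2\pi\sqrt{-1}}\oint_{|w_i|=1}
\frac{u\,dw_i}{w_i^{k+1}},
\qquad
\nu_{i,k}=-\dbar\chi(w_i)\,\frac{\partial_{w_i}}{w_i^{k+1}} .
\end{equation}

Finally, let $v$ be the velocity at $t=0$ of a curve $\Sigma_t$ in $\cM_{g,n}(L)$
through $\Sigma$. Choose diffeomorphisms $f_t:\Sigma\to\Sigma_t$ which are isometric
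on the boundary, with $f_0$ the identity. Let $\nu_v$ be the derivative at $t=0$ of
their Beltrami coefficients, extended by zero to the discs. We say that $\nu_v$
\textbf{represents} $v$, and we put
$$\mathbf b(v)=b(\nu_v)+\bar b(\bar\nu_v).$$
For $n\geq1$, one may write $\nu_v=\dbar u$ on $\Sigma$. Stokes' formula then turns
$\mathbf b(v)$ into the contour integral of \cite{Zw}, with Schiffer vector field
$u|_{\partial\Sigma}$ up to sign.

\begin{Definition}[Interactions]
For string fields $\Psi_1,\dots,\Psi_n$ of finite energy, define a form $\Omega$ of
top degree on $\cM_{g,n}(L)$ by
$$
\Omega(v_1,\dots,v_{2d})=(2\pi i)^{-d}
\big\langle\mathbf b(v_1)\cdots\mathbf b(v_{2d})\,\Psi_1\cdots\Psi_n
\big\rangle_{\hat\Sigma},
$$
where the bracket is the product of the matter and ghost correlators. The
interaction is
$$\{\Psi_1,\dots,\Psi_n\}_g=\int_{\cV_{g,n}(L)}\Omega .$$
\end{Definition}

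The form $\Omega$ does not depend on $h$, because the Weyl anomalies of matter and
ghosts cancel \cite{DP}. By level matching, it depends neither on the phases of the
$w_i$ nor on the representatives $\nu_v$ \cite{Zw}. We will use both freedoms.

\begin{Example}\label{ex:torus}
The sigma model with target a flat torus of dimension $26$ is a compact unitary
background \cite{Ga,Se}. So is any tensor product of compact unitary theories whose
central charges add up to $(26,26)$. No rationality is required.
\end{Example}

\begin{Example}\label{ex:flat}
In flat space, the states of zero momentum have the same sphere correlators, per
unit volume, as the states of zero momentum and winding in Example \ref{ex:torus}.
The signature of the target is irrelevant for these states, since we work over the
complex numbers. Thus the classical potential of the full string field in
$\R^{1,25}$, whose truncations are studied in \cite{YZ,Moe}, is a restriction of the
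classical action of Example \ref{ex:torus}.
\end{Example}

\begin{Example}\label{ex:tachyon}
The constant tachyon $T$ is obtained by applying $c_1\bar c_1$ to the vacuum. Up to
normalization, the $n$-linear interaction $\{T,\dots,T\}_0$ is the coefficient
$\mathbf v_n$ of \eqref{potential}. By \cite[(2.17)]{BZ},
\begin{equation}\label{vn}
|\mathbf v_n|=\frac2{\pi^{n-3}}\int_{\cV}
\frac{dx_1\,dy_1\cdots dx_{n-3}\,dy_{n-3}}{(\rho_1\cdots\rho_n)^2}.
\end{equation}
Here $\cV\subset\cM_{0,n}$ is the region covered by the vertex. The marked points are
$z_j=x_j+iy_j$, with the last three placed at $0$, $1$, $\infty$. The number
$\rho_j=|dz/dw_j|_{w_j=0}$ is the mapping radius of the $j$-th disc, where $z$ is
replaced by $1/z$ at infinity. We write $\mathbf v_n(L)$ for the coefficients of the
hyperbolic vertices.
\end{Example}

\section{The convergence of the action}\label{Main}

Each interaction is an integral over a compact set, so it is finite on states of
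finite energy. The difficulty lies in the dependence on the topological type.

\vspace{0.4cm}
{\bf \underline{Question:}
How fast do the interactions grow with $g$ and $n$?}
\vspace{0.4cm}

The answer is that, up to an exponential factor, they grow no faster than the
volumes \eqref{volume}.

\begin{Proposition}\label{Convergence}
Fix a compact unitary background and $L>0$. The interactions extend to bounded
multilinear forms on $\cH$, and there is a constant $C$ such that
$$
\big|\{\Psi_1,\dots,\Psi_n\}_g\big|\leq C^{N}(2g+n)!\,\|\Psi_1\|\cdots\|\Psi_n\| .
$$
For $\|\Psi\|<1/C$, each series $S_g(\Psi)$ converges absolutely, and
$$
|S_g(\Psi)|\leq\frac{C^{2g-2}\,(2g)!}{(1-C\|\Psi\|)^{2g+1}} .
$$
\end{Proposition}

\subsection*{Proof of Proposition \ref{Convergence}}
We first fix the metric $h$. Let $\Sigma\in\cV_{g,n}(L)$. Its boundary collars are
the annuli $1\leq|w_i|<R_0$, where $R_0>1$ depends only on $L$. Fix $R\in(1,R_0)$ and
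the function $\chi$ of \eqref{modes}. Fix also one smooth, rotationally symmetric,
conformal metric on the disc $|w|<R_0$ which is a constant multiple of $|dw/w|^2$
near $|w|=1$ and is the collar metric for $|w|\geq R$. Let $h$ be this model metric
on each of the $n$ discs, and the hyperbolic metric elsewhere.

A closed geodesic of the hyperbolic surface $D\Sigma$ either stays in one half or
crosses a whole collar. Hence the injectivity radius of $D\Sigma$ is bounded below in
terms of $L$. It follows that the balls of some fixed radius in $(\hat\Sigma,h)$ are
isometric to balls in the hyperbolic plane or in the model disc. The areas of
$D\Sigma$ and $\hat\Sigma$ are at most $CN$.

The first two Lemmas deal with the matter correlator. In them, a multicurve is a
finite disjoint union of smooth simple closed curves, and ``uniform'' means depending
only on the number $r_0$ below.

\begin{Lemma}\label{cut}
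Let $(M,h_0)$ be a closed hyperbolic surface of injectivity radius at least $r_0>0$.
There are two multicurves $\alpha$, $\beta$ and a metric $h_1=e^{2\sigma}h_0$ with
the following properties.
\begin{enumerate}
\item Each of $\alpha$ and $\beta$ is the common boundary of two complementary
subsurfaces.
\item The set $\alpha\cup\beta$ cuts $M$ into at most $C\Area(M)$ pieces, each of
area at most $C$, where $C$ is uniform.
\item On a disc of uniform radius about each crossing, $h_1$ is Euclidean and
$\alpha$, $\beta$ are perpendicular diameters. Outside these discs, the distance
between $\alpha$ and $\beta$ has a uniform positive lower bound.
\item The curves are geodesics of $h_1$, and the curvature of $h_1$ vanishes to
infinite order along them.
\item Each multicurve has an embedded tubular neighborhood of uniform width, and each
$C^k$ norm of $\sigma$ has a uniform bound.
\end{enumerate}
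\end{Lemma}

\begin{proof}
Take $\epsilon$ very small compared with $\min(r_0,1)$, and choose a maximal
$\epsilon$-separated subset of $M$. Subdivide its Delaunay cells by diagonals. This
gives a geodesic triangulation with at most $C\Area(M)$ triangles, whose sides are at
least $\epsilon$ and whose circumradii are at most $\epsilon$. The triangles are
nearly Euclidean, so their angles lie between $25^\circ$ and $130^\circ$ and their
heights exceed $\epsilon/3$.

Let $\beta$ consist of the circles of radius $\epsilon/4$ about the vertices. Inside
each triangle, take the curve at distance $\epsilon/100$ from the boundary, and round
off its three corners within distance $\epsilon/8$ of the vertices. Let $\alpha$
consist of these curves. The triangles range over a compact family, so the rounding
can be done with uniform bounds. Property (1) is clear. The pieces are the middle
parts of the triangles, their corners, the strips along the edges and the stars about
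the vertices. This gives (2).

There are six crossings in each triangle. They are uniformly separated and nearly
perpendicular. At each of them, take the coordinate $z$ of the Poincar\'e disc, with
real axis tangent to $\alpha$. Near the crossing, the two curves are graphs of small
slope over the two axes. We multiply the graphs by a fixed cut-off function, so that
the curves coincide with the axes on a disc of uniform radius and still meet only at
its center. We then multiply the metric by a fixed radial factor, so that it equals
$|dz|^2$ on this disc. This gives (3).

To obtain (4), write the present metric in Fermi coordinates along a component of
$\alpha$ or $\beta$, as $dt^2+j(s,t)^2ds^2$ with $j(s,0)=1$. After multiplication by
$e^{2u}$, the curve is a geodesic if $u_t=-j_t$ at $t=0$, and the curvature vanishes
where
$$u_{tt}+\frac{j_t}j\,u_t+\frac1j\Big(\frac{u_s}j\Big)_s=K .$$
With the initial values $u=0$ and $u_t=-j_t$, this equation determines recursively a
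formal series $u=\sum_{k\geq1}u_k(s)t^k$. Each derivative of each $u_k$ has a uniform
bound. All the $u_k$ vanish inside the Euclidean discs, where $j=1$ and $K=0$. As in
Borel's lemma, we realize the series by the smooth function
$$\sum_{k\geq1}u_k(s)\,t^k\,\eta(t/\delta_k),$$
where $\eta$ is a bump function equal to $1$ near $0$ and the $\delta_k$ decrease
fast enough. The $\delta_k$ can be chosen uniformly, and so small that the supports
of the corrections along different curves are disjoint. These corrections give (4) and
(5), and they preserve (3) on smaller discs.
\end{proof}

\begin{Lemma}\label{extensive}
There is a constant $C$, depending only on the background and on $r_0$, such that
$$|Z(M,h_0)|\leq C^{\Area(M)}$$
for every closed hyperbolic surface $(M,h_0)$ of injectivity radius at least $r_0$.
\end{Lemma}

\begin{proof}
Take $\alpha$, $\beta$ and $h_1$ from Lemma \ref{cut}. By (Z4) and property (5), it is
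enough to bound $Z(M,h_1)$. For a piece $P$, let $P^{(4)}$ be the closed surface
obtained by doubling $P$ along its sides in $\alpha$, and then doubling the result
along its boundary. By (3) and (4), $h_1$ induces a smooth metric on $P^{(4)}$. We
claim that
\begin{equation}\label{chess}
|Z(M,h_1)|^4\leq\prod_PZ(P^{(4)},h_1).
\end{equation}

Suppose first that $h_1$ is a flat product near $\alpha$ and near $\beta$. Let a
closed surface be the union of two subsurfaces $X_1$, $X_2$ with common boundary and
admissible metrics. By (Z1), the Cauchy--Schwarz inequality and \eqref{double},
\begin{equation}\label{CS}
|Z(X_1\cup X_2)|^2\leq\|Z(X_1)\|^2\,\|Z(X_2)\|^2=Z(DX_1\sqcup DX_2).
\end{equation}
Applying this to the two sides of $\alpha$, we get $|Z(M)|^2\leq Z(M')$, where $M'$ is
made of two copies of each piece. Since $\beta$ is perpendicular to $\alpha$, the two
copies of $\beta$ join to form a multicurve in $M'$, near which the metric is a flat
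product. This multicurve separates the copies of one side of $\beta$ from the copies
of the other side. So \eqref{CS} applies again, and the surface on its right hand side
is now the disjoint union of the $P^{(4)}$. This proves \eqref{chess} in this case.

In general, write $h_1=dt^2+j^2ds^2$ in its own Fermi coordinates along $\alpha$ or
$\beta$. By (4) and the equation $j_{tt}=-Kj$, the function $j-1$ vanishes to infinite
order at $t=0$. By (3), it vanishes identically near the crossings. Replace $j$ by
$$1+(j-1)\big(1-\eta(t/\delta)\big).$$
The new metric is a flat product near both multicurves, so it satisfies \eqref{chess}.
As $\delta\to0$, it converges to $h_1$ in $C^\infty$, both on $M$ and on each
$P^{(4)}$. The claim now follows from (Z3).

By (2), (3) and (5), the surfaces $P^{(4)}$ have uniformly bounded area, and each of
their points is the center of a chart of uniform size in which the metric, its inverse
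and its derivatives have uniform bounds. By the Cheeger--Gromov compactness theorem
\cite{Pe}, they have finitely many diffeomorphism types, and their metrics form a
precompact set in $C^\infty$ up to diffeomorphisms. Thus (Z1) and (Z3) give
$Z(P^{(4)},h_1)\leq C$. There are at most $C\Area(M)$ factors in \eqref{chess}, and
the Lemma follows.
\end{proof}

\begin{Corollary}\label{matter}
For $\Sigma\in\cV_{g,n}(L)$, the matter correlator has norm at most $C^N$.
\end{Corollary}

\begin{proof}
On $D\Sigma$, the metric $h$ differs from the hyperbolic metric by one fixed conformal
factor on each of $n$ collars. Hence \eqref{double}, (Z4) and Lemma \ref{extensive}
give $\|Z(\Sigma,h)\|\leq C^N$. The numbers $\gamma_i$ are all equal to one constant.
\end{proof}

We turn to the ghosts. The operator $\square$ may have very small eigenvalues, which
make $G$ large. They will cancel against the determinant. Let
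$0<\lambda_1\leq\lambda_2\leq\dots$ be its non-zero eigenvalues, and let $k_0$ be the
number of those which are at most $1$.

\begin{Lemma}\label{determinant}
We have $k_0\leq CN$ and ${\det}'\square\leq C^N\lambda_1\cdots\lambda_{k_0}$.
\end{Lemma}

\begin{proof}
The heat parametrix is constructed locally \cite[Chapter 2]{BGV}. The balls of a fixed
radius in $(\hat\Sigma,h)$ come from two fixed models, so the remainder in the
expansion of the heat kernel is uniform. Integrating over the diagonal, we get
$$
\Tr e^{-t\square}=\frac{A_0}t+A_1+\theta(t),\qquad
|A_0|,|A_1|\leq CN,\quad|\theta(t)|\leq CNt,
$$
for $0<t\leq1$. In particular, $k_0\leq e\Tr e^{-\square}\leq CN$. Now split the Mellin
integral for the zeta function at $t=1$. With $\gamma_E$ the Euler constant, this gives
$$
-\log{\det}'\square=-A_0+\gamma_E(A_1-r)+\int_0^1\theta(t)\frac{dt}t
+\sum_j\int_{\lambda_j}^\infty e^{-t}\frac{dt}t .
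$$
The first three terms are bounded by $CN$ in absolute value. The terms of the last sum
are positive. For $j\leq k_0$, the $j$-th one is at least
$\int_{\lambda_j}^1(1-t)\,dt/t\geq-\log\lambda_j-1$.
\end{proof}

The next Lemma chooses the antighost insertions.

\begin{Lemma}\label{tangent}
The tangent space $\mathcal T$ to $\cM_{g,n}(L)$ at $\Sigma$ has a Euclidean norm
$|\cdot|$ with the following properties.
\begin{enumerate}
\item Its volume form is at most $2^d$ times the symplectic volume form.
\item Each $v\in\mathcal T$ has a representative $\nu_v$, depending linearly on $v$,
with $\|\nu_v\|_{L^2}\leq C|v|$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Consider the hyperbolic surface $D\Sigma$, and the length functions
$\ell_1,\dots,\ell_n$ of its $n$ seams. Let $E$ be the space of harmonic Beltrami
differentials on $D\Sigma$ which are orthogonal to all the vectors $\grad\ell_j$ and
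$i\grad\ell_j$. It is a complex subspace, so its Riemannian and symplectic volume forms
agree. It is also a complement to the twists along the seams inside
$\bigcap_j\ker d\ell_j$. Therefore, cutting along the seams gives a real linear
isomorphism
$$(p,p'):E\longrightarrow\mathcal T\oplus\mathcal T',$$
where $\mathcal T'$ is the tangent space for the mirror image of $\Sigma$. Wolpert's
formula, applied to a pants decomposition which contains the seams, shows that this map
preserves the symplectic volume.

Give $\mathcal T$ the quotient norm $|v|=\min\{\|\mu\|:\mu\in E,\ p\mu=v\}$, and do the
same for $\mathcal T'$. Let $\varrho$ be the ratio of the Euclidean volume form to the
symplectic volume form on $\mathcal T$. By the reflection symmetry of $D\Sigma$, the
ratio on $\mathcal T'$ is the same. So the Euclidean Jacobian of $(p,p')$ is
$\varrho^2$. This map has norm at most $\sqrt2$, and $E$ has real dimension $4d$. Hence
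$\varrho^2\leq2^{2d}$, which is (1).

Let $\mu\in E$ be the shortest preimage of $v$. It depends linearly on $v$. Take
hyperbolic metrics $g_t$ on $D\Sigma$ for which the seams keep the length $L$, and whose
derivative $\dot g$ at $t=0$ is the transverse traceless tensor corresponding to $\mu$.
The $j$-th seam moves to a closed geodesic of $g_t$, which we parametrize by arc length.
Linearizing the geodesic equation, we see that the normal and tangential components of
its variation field $\xi_j$ satisfy
$$
(\xi_j^\perp)''-\xi_j^\perp=F^\perp,\qquad(\xi_j^\top)''=F^\top
$$
on $\R/L\Z$. Here $F$ comes from the variation of the Christoffel symbols, so
$|F|\leq C|\nabla\mu|$. We choose the origin of the parametrization so that $\xi_j^\top$
has mean zero. Then $\xi_j$ depends linearly on $\mu$. The differential $\mu$ is the
conjugate of a holomorphic quadratic differential divided by the metric. So, if $U_j$ is
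the collar of the seam, the Cauchy estimates give
$$
\|\xi_j\|_{C^1}\leq C\sup|F|\leq C\|\mu\|_{L^2(U_j)} .
$$
Using a fixed cut-off function, extend the $\xi_j$ to a vector field $\xi$ which is
supported in the collars and has the same $C^1$ bounds. Choose diffeomorphisms $f_t$,
with initial velocity $\xi$, which carry the seams to the parametrized geodesics of
$g_t$. They are isometric on $\partial\Sigma$, and the corresponding representative is
$$\nu_v=(\mu+\dbar\xi)\big|_\Sigma .$$
The collars are disjoint, and $h$ is uniformly comparable to the hyperbolic metric on
$\Sigma$. This proves (2).
\end{proof}

\begin{Lemma}\label{ghostbound}
Let $\Sigma\in\cV_{g,n}(L)$, and let $v_1,\dots,v_{2d}$ be an orthonormal basis of
$\mathcal T$, with the representatives of Lemma \ref{tangent}. Then the ghost correlator
with the insertion $\mathbf b(v_1)\cdots\mathbf b(v_{2d})$ is a linear form on
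$(\cF\otimes\bar\cF)^{\otimes n}$ of norm at most $C^N$.
\end{Lemma}

\begin{proof}
Let $(\tau_x)_{x\in X}$ be the list of all the functionals $\tau_{i,k}$. Let
$(\nu_y)_{y\in Y}$ be the list of all the $\nu_{i,k}$, together with
$\nu_{v_1},\dots,\nu_{v_{2d}}$. Write $e_x$, $e_y$ for the standard basis of
$\ell^2(X\sqcup Y)$, and define
$$
\tau u=\sum_x\tau_x(u)\,e_x,\qquad\nu e_y=\nu_y,\qquad
\nu^\flat f=\sum_y(\nu_y,f)\,e_y .
$$
Apply Bessel's inequality, the trace theorem and the interior elliptic estimate on each
copy of the model disc. This gives
\begin{equation}\label{tau}
\|\tau u\|^2\leq C\big(\|u\|^2+\|\dbar u\|^2\big).
\end{equation}
The $\nu_{i,k}$ are mutually orthogonal, and $\|\nu_{i,k}\|\leq CR^{-k/2}$. Together
with Lemma \ref{tangent}, this bounds the operator norm and the Hilbert--Schmidt norm of
$\nu$:
\begin{equation}\label{nu}
\|\nu\|\leq C,\qquad\|\nu\|_{\HS}^2\leq C(n+2d)\leq CN .
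\end{equation}
In particular, $\|\nu^\flat f\|\leq C\|f\|$.

To a matrix $\Gamma=(\Gamma_{xy})$ we associate the bivector
$[\Gamma]=\sum\Gamma_{xy}\,e_x\wedge e_y$. The coefficients of $\exp[\Gamma]$ are, up to
sign, the minors of $\Gamma$. Hence, by the Cauchy--Binet formula,
\begin{equation}\label{binet}
\|\exp[\Gamma]\|^2=\det(1+\Gamma^*\Gamma)\leq\exp\|\Gamma\|_{\HS}^2 .
\end{equation}
Similarly, by Laplace expansion, the determinants \eqref{wick} formed from the finite
subsets of $X$ and $Y$ are, up to sign, the coefficients of
$$
\mathbf w=\tau m_1\wedge\dots\wedge\tau m_r\wedge
\nu^\flat\mu_1\wedge\dots\wedge\nu^\flat\mu_s\wedge\exp[\tau G\nu].
$$

Let $u_j$ be orthonormal eigenvectors of $\square$ for the $\lambda_j$, and put
$f_j=\lambda_j^{-1/2}\dbar u_j$. The $f_j$ are orthonormal, and
$G=\sum_j\lambda_j^{-1/2}(\,\cdot\,,f_j)\,u_j$. Let $G_1$ be the part of this sum with
$\lambda_j>1$. Bivectors commute, and decomposable bivectors have square zero. Therefore
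$$
\exp[\tau G\nu]=\bigwedge_{j\leq k_0}
\big(1+\lambda_j^{-1/2}\,\tau u_j\wedge\nu^\flat f_j\big)\wedge\exp[\tau G_1\nu].
$$
Both $G_1$ and $\dbar G_1$ have norm at most $1$. So \eqref{tau} gives
$\|\tau G_1\|\leq C$, and \eqref{nu} gives $\|\tau G_1\nu\|_{\HS}^2\leq CN$. By
\eqref{binet}, the last exponential has norm at most $C^N$.

By \eqref{tau} and \eqref{nu} again, the vectors $\tau m_a$, $\nu^\flat\mu_{a'}$,
$\tau u_j$ and $\nu^\flat f_j$, for $j\leq k_0$, have length at most $C$. There are at
most $CN$ of them. Exterior multiplication by a vector is an operator whose norm is the
length of the vector. It follows that
$$
\|\mathbf w\|\leq C^N(\lambda_1\cdots\lambda_{k_0})^{-1/2}.
$$

For $I\subset\{1,\dots,2d\}$, let $\mathbf w_I$ be the part of $\mathbf w$ in which the
basis vector belonging to $\nu_{v_j}$ occurs exactly when $j\in I$. These parts are
orthogonal. Up to signs, the coefficients of $\mathbf w_I$ are the values, on the monomial
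basis of $\cF^{\otimes n}$, of the chiral correlator with the insertion
$\prod_{j\in I}b(\nu_{v_j})$. Now expand the product of the
$\mathbf b(v_j)=b(\nu_{v_j})+\bar b(\bar\nu_{v_j})$. By \eqref{ghost}, the norm to be
estimated is at most
$$
{\det}'\square\cdot\sum_I\|\mathbf w_I\|\,\|\mathbf w_{I^c}\|
\leq{\det}'\square\cdot\|\mathbf w\|^2 .
$$
By Lemma \ref{determinant}, this is at most $C^N$.
\end{proof}

We can now put the estimates together. For states of finite energy, Corollary
\ref{matter} and Lemma \ref{ghostbound} show that
$$|\Omega(v_1,\dots,v_{2d})|\leq C^N\|\Psi_1\|\cdots\|\Psi_n\|$$
on an orthonormal basis of $\mathcal T$, at every point of $\cV_{g,n}(L)$. By Lemma
\ref{tangent}(1) and \eqref{volume},
\begin{eqnarray*}
\big|\{\Psi_1,\dots,\Psi_n\}_g\big|
&\leq&C^N\,2^d\,V_{g,n}(L)\,\|\Psi_1\|\cdots\|\Psi_n\|\\
&\leq&C^N(2g+n)!\,\|\Psi_1\|\cdots\|\Psi_n\| .
\end{eqnarray*}
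The states of finite energy are dense, so the interactions extend to $\cH$ with the same
bound. With this last value of $C$, and for $C\|\Psi\|<1$, the series $S_g(\Psi)$ is
dominated by
$$
C^{2g-2}\sum_{n\geq0}\frac{(2g+n)!}{n!}\,\big(C\|\Psi\|\big)^n
=\frac{C^{2g-2}\,(2g)!}{(1-C\|\Psi\|)^{2g+1}} .
$$
This proves Proposition \ref{Convergence}.\qed

\subsection*{Classical solutions}
For $n\geq2$, the \textbf{string products} are defined by
$$
\big\langle\Phi,c_0^-[\Psi_1,\dots,\Psi_n]\big\rangle=\{\Phi,\Psi_1,\dots,\Psi_n\}_0,
$$
where $\langle\,,\rangle$ is the BPZ pairing. By \cite{Zw,CZ}, on arguments of finite
energy they satisfy the $L_\infty$ relations
\begin{equation}\label{Linfty}
Q[\Psi_1,\dots,\Psi_n]+\sum_j\pm[\Psi_1,\dots,Q\Psi_j,\dots,\Psi_n]
+\sum_{2\leq|I|<n}\pm\big[\Psi_{I^c},[\Psi_I]\big]=0,
\end{equation}
where $I$ runs over subsets of $\{1,\dots,n\}$. For $\Psi$ of ghost number two, the
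\textbf{field equation} is
$$
\cE(\Psi):=Q\Psi+J(\Psi)=0,\qquad J(\Psi)=\sum_{n\geq2}\frac1{n!}[\Psi,\dots,\Psi].
$$

The operator $H$ has discrete spectrum and finite dimensional eigenspaces, and $Q$
preserves these eigenspaces. Let $\cD$ be the space of those $\Psi\in\cH$ for which
$Q\Psi\in\cH$, with the graph norm. It is a Hilbert space in which the states of finite
energy are dense. Let $\Pi$ be the projection onto $\ker H$, and let
$B=b_0^+H^{-1}(1-\Pi)$ be the propagator. Since $Qb_0^++b_0^+Q=H$, we have
\begin{equation}\label{homotopy}
QB+BQ=1-\Pi,\qquad B^2=B\Pi=\Pi B=0 .
\end{equation}
Thus $B$ is bounded on $\cH$ and on $\cD$. We say that $\Psi$ is in \textbf{Siegel gauge}
if $B\Psi=0$. Let $\cK$ be the finite dimensional space of states of ghost number two in
$\ker H$. For $\phi\in\cK$, the iteration of
\begin{equation}\label{tree}
\Psi=\phi-BJ(\Psi)
\end{equation}
produces a formal power series $\Psi(\phi)$. This is the sum over tree diagrams.

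\begin{Proposition}\label{Solutions}
The series $\Psi(\phi)$ converges in $\cD$ for $\phi$ near $0$, and the map
$$\kappa(\phi)=Q\phi+\Pi J(\Psi(\phi))\in\ker H$$
is holomorphic there. The map $\phi\mapsto\Psi(\phi)$ identifies the germ of
$\kappa^{-1}(0)$ at $0$ with the germ at $0\in\cD$ of the set of solutions of the field
equation in Siegel gauge.
\end{Proposition}

\begin{proof}
On $\cH_m$, the BPZ pairing is the inner product composed with an antiunitary map. On the
ghost monomials, its matrix is a permutation matrix up to phases and a fixed constant.
Hence, by Proposition \ref{Convergence}, there is a vector
$\Xi\in\cH_m\otimes\cF\otimes\bar\cF$, annihilated by $L_0-\bar L_0$, such that
$$
\{\Phi,\Psi_1,\dots,\Psi_n\}_0=\langle\Phi,\Xi\rangle\quad\text{for }\Phi\in\cH,
\qquad\|\Xi\|\leq C^nn!\,\|\Psi_1\|\cdots\|\Psi_n\| .
$$
Since $b_0^-\Phi=0$ and $b_0^-c_0^-+c_0^-b_0^-=1$, the string product is $b_0^-\Xi$. So
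the $n$-th product has norm at most $C^nn!$ on $\cH$.

For arguments of norm one, the last sum in \eqref{Linfty} is then bounded by
$$
\sum_{k=2}^{n-1}\binom nk\,C^kk!\;C^{n-k+1}(n-k+1)!\leq n^2C^{n+1}n!\,.
$$
Hence \eqref{Linfty} shows that the $n$-th product maps $\cD^n$ to $\cD$, again with norm
at most $C^nn!$ for a larger $C$, and the relation holds on $\cD$ by continuity. Thus $J$
is holomorphic near $0\in\cD$ and vanishes to second order. By the holomorphic implicit
function theorem, \eqref{tree} has a unique small solution. It is holomorphic in $\phi$,
and its Taylor series is the tree series.

Let $\Psi$ be this solution. By \eqref{homotopy}, $B\Psi=0$ and $\Pi\Psi=\phi$. Put all
arguments equal to $\Psi$ in \eqref{Linfty}, divide by $n!$ and sum. The series converge
absolutely, and we obtain
$$
QJ(\Psi)=-A_\Psi\,\cE(\Psi),\qquad
A_\Psi=\sum_{n\geq1}\frac1{n!}[\underbrace{\Psi,\dots,\Psi}_n,\,\cdot\,].
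$$
Applying $Q$ to \eqref{tree} and using \eqref{homotopy}, we find
$\cE(\Psi)=\kappa(\phi)+BQJ(\Psi)$. In other words,
$$(1+BA_\Psi)\,\cE(\Psi)=\kappa(\phi).$$
The operator $1+BA_\Psi$ is invertible for small $\Psi$. So $\cE(\Psi)=0$ if and only if
$\kappa(\phi)=0$.

Conversely, let $\Psi\in\cD$ be a small solution of the field equation with $B\Psi=0$.
Then $\Psi-\Pi\Psi=BQ\Psi=-BJ(\Psi)$. Thus $\Psi$ solves \eqref{tree} with
$\phi=\Pi\Psi$.
\end{proof}

\begin{Remark}
The same computation applies to a formal solution $\sum_{k\geq1}t^k\Psi_k$ in Siegel gauge
with coefficients in $\cD$. Such a solution converges as soon as its projection to $\cK$
does. By Artin's approximation theorem \cite{Ar}, applied to $\kappa$, it agrees in any
case with a convergent solution up to any prescribed order.
\end{Remark}

\section{Comparison with the polyhedral vertices}\label{Polyhedra}

We come back to the potential considered in \cite{BZ}. A sphere with $n\geq3$ punctures
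carries a unique \textbf{Strebel metric}. This is a flat conformal metric with cone points,
in which the surface is made of $n$ half-infinite cylinders of circumference $2\pi$, one for
each puncture, glued along a graph. The cylinders are the coordinate discs. Among all systems
of disjoint discs about the punctures, they maximize the product $\rho_1\cdots\rho_n$ of the
mapping radii; see \cite[\S23]{St} and \cite[Section 3.2]{BZ}.

The \textbf{polyhedral vertex} $\cV_n^{\mathrm{pol}}\subset\cM_{0,n}$ is the set of punctured
spheres on which every non-contractible closed curve has Strebel length at least $2\pi$. We
write $\mathbf v_n^{\mathrm{pol}}$ for the corresponding coefficients \eqref{vn}. We regard
$\cV_{0,n}(L)$ as a subset of $\cM_{0,n}$ too, by the homeomorphism $\Sigma\mapsto\hat\Sigma$.

As observed in \cite{BZ}, the extremal property makes the polyhedral integrand in \eqref{vn}
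the smallest possible one. It remains to compare the domains of integration, uniformly in
$n$. For this we use a conformal invariant.

\begin{Definition}
An annulus in a punctured sphere is \textbf{essential} if there are at least two punctures on
each of its sides. The punctured sphere is \textbf{$m$-thick} if all its essential annuli have
modulus at most $m$.
\end{Definition}

A surface $\Sigma\in\cM_{0,n}(L)$ outside $\cV_{0,n}(L)$ has an interior simple closed geodesic
shorter than $L$. The collar of this geodesic is an essential annulus in $\hat\Sigma$. So, by
\eqref{collar},
\begin{equation}\label{thick}
\text{every $(\pi/L-1)$-thick sphere belongs to }\cV_{0,n}(L).
\end{equation}

\begin{Lemma}\label{polythick}
Every sphere in $\cV_n^{\mathrm{pol}}$ is $4$-thick.
\end{Lemma}

\begin{proof}
Identify an essential annulus conformally with $(-t_0,t_0)\times\R/\Z$, so that its modulus is
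$2t_0$. In the Strebel metric, let $\ell(t)$ be the length of the circle $\{t\}\times\R/\Z$.
For $0\leq t<t_0$, let $a(t)$ be the area of the compact annulus $[-t,t]\times\R/\Z$. By
hypothesis $\ell\geq2\pi$, and the Cauchy--Schwarz inequality gives
$$a'(t)\geq\ell(t)^2+\ell(-t)^2 .$$

The Strebel cylinders are foliated by circles of length $2\pi$, each of which separates one
puncture from the others. No such circle is contained in an essential annulus. Hence each of
them which meets $[-t,t]\times\R/\Z$ must meet its boundary. The height function on a cylinder
is $1$-Lipschitz, so the heights of these circles have total measure at most
$\ell(t)+\ell(-t)$. Therefore
$$a(t)\leq2\pi\big(\ell(t)+\ell(-t)\big).$$
These inequalities show that $u=a/8\pi^2$ satisfies $u'\geq\max(1,u^2)$. If $t_0>2$, then
$u(1)\geq1$, and $u(t)\geq1/(2-t)$ for $1\leq t<2$. This is impossible, since $a(2)$ is finite.
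Thus $t_0\leq2$.
\end{proof}

\begin{Proposition}[Comparison]\label{Comparison}
There is a universal constant $C$ such that, for all $n\geq3$,
$$|\mathbf v_n^{\mathrm{pol}}|\leq|\mathbf v_n(1/2)|\leq C^nn!\,.$$
In particular, the tachyon potential of the polyhedral vertices has a positive radius of
convergence.
\end{Proposition}

\begin{proof}
Since $2\pi-1>4$, Lemma \ref{polythick} and \eqref{thick} give
$\cV_n^{\mathrm{pol}}\subset\cV_{0,n}(1/2)$. The hyperbolic coordinate discs are disjoint. So
the product of their mapping radii is at most the product for the Strebel discs. The integrand
of \eqref{vn} is positive, and the first inequality follows. The second one is Proposition
\ref{Convergence}, applied to the tachyon in the background of Example \ref{ex:torus}.
\end{proof}

The same criterion \eqref{thick} shows that the growth rate in Proposition \ref{Convergence} is
attained in genus zero.

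\begin{Proposition}\label{Sharp}
For $L\leq1/20$ and all $n\geq3$,
$$|\mathbf v_n(L)|\geq36^{-n}\,16^{3-n}\,(n-3)!\,.$$
Thus, for these $L$, the radius of convergence of the hyperbolic tachyon potential is positive
and finite.
\end{Proposition}

\begin{proof}
Place three punctures at $0$, $1$, $\infty$. Place the others, in any order, one in each of the
discs of radius $1/4$ about $2,3,\dots,n-2$. These configurations have Lebesgue measure
$(n-3)!\,(\pi/16)^{n-3}$. Any two finite punctures are at distance at least $1/2$, and
consecutive ones are at distance at most $3/2$.

An essential annulus has finite punctures on both sides. So it separates two consecutive
punctures $z'$ and $z''$. Each of its core circles meets the segment $[z',z'']$. It also
surrounds two finite punctures, so its diameter is at least $1/2$. Hence its Euclidean length
inside the disc of radius $2$ about $z'$ is at least $1/2$. This disc has area $4\pi$, and the
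length--area inequality bounds the modulus of the annulus by $4\pi/(1/2)^2=16\pi$. Since
$16\pi<\pi/L-1$, our configurations lie in $\cV_{0,n}(L)$ by \eqref{thick}.

Each coordinate disc omits the other punctures. By Koebe's one-quarter theorem, all the mapping
radii are at most $6$. The inequality now follows from \eqref{vn}.
\end{proof}

\end{document}
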